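\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bL{{\mathbb L}}
\def\bT{{\mathbb T}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\bB{{\mathbf B}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\def\Spec{{\rm Spec}\,}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Universality of Potts model hypersurfaces in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complements of the Potts model hypersurfaces of planar graphs
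generate the Grothendieck ring of varieties, once the Lefschetz motive is
inverted. This holds over $\Z$ when the number $q$ of spin states is a variable.
For fixed $q$ it holds, over the field generated by $q$, exactly when
$q\neq 0,1,2$; the Ising model is excluded by a parity obstruction. The proof
starts from an edge replacement formula that extends the deletion--contraction,
splitting and doubling formulas of Aluffi and Marcolli. This formula also
computes the classes of all series-parallel graphs, including chains of polygons
glued along edges.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition function of the $q$-state Potts model on a finite graph $G$ is a
polynomial $Z_G(q,t)$ in $q$ and in one variable for each edge. Aluffi and
Marcolli \cite{AM} proposed to study its zero locus through the class of the
complement in the Grothendieck ring of varieties. This class is written
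$\{\cZ_G\}$ when $q$ is a variable and $\{\cZ_{G,q}\}$ when $q$ is fixed. Their
main result is a deletion--contraction formula for these classes. The formula
contains an intersection term, which they eliminate when one edge is repeatedly
split or doubled. In this way they compute the classes of linked polygons and of
banana graphs, which turn out to be polynomials in the Lefschetz motive $\bL$,
independent of $q\ne0,1$. They leave open how general this independence is, and
how to treat chains of polygons glued along edges.

Marcolli and Su \cite{MS} then showed that the tetrahedron $K_4$ has a class that
depends on $q$, and a hypersurface that is not polynomially countable. Dasu and
Marcolli \cite{DM} extended the doubling formula to models with a magnetic field.
To our knowledge, there has been no general description of the classes that occur.

In this paper we prove that they are as general as possible, even for planar
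graphs. For every scheme $X$ of finite type over
$\Z[q,\frac{1}{q(q-1)(q-2)}]$ there is an identity
\[
\bL^n\,[X]=\sum_i a_i\,\{\cZ_{G_i,q}\},\qquad a_i\in\Z,\quad G_i\ \text{planar}
\]
(Theorem \ref{main}). It follows that the classes $\{\cZ_G\}$ of planar graphs
generate $K_0(\cV_\Z)[\bL^{-1}]$ as a $\Z[\bL^{\pm1}]$-module (Theorem
\ref{freeq}). For fixed $q$, the corresponding statement holds if and only if
$q\neq0,1,2$ (Theorem \ref{fixedq}). The power of $\bL$ cannot be dropped.

The model for these statements is the theorem of Belkale and Brosnan \cite{BB} on
the graph hypersurfaces of quantum field theory. That theorem uses arbitrary
graphs and inverts all the classes $\bL^n-\bL$, and its proof depends on a
determinantal formula which is not available here. Whether inverting $\bL$ alone
suffices for graph hypersurfaces was asked in \cite{AM2}; our result answers the
analogous question for Potts models.

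We first extend deletion--contraction to the replacement of an edge by a
two-terminal network. This gives an algorithm for all series-parallel graphs, and
a closed formula for polygon chains. We then show that suitable linear
combinations of planar networks behave like an edge with a prescribed constant
weight. With enough constant weights at hand, a transfer matrix construction
produces every multi-affine polynomial as a planar partition function, and the
main theorem follows. We end with consequences for the Euler characteristic of
the set of real zeros.

Two of the ideas have precedents in other subjects. Simulating an edge weight by
gadgets, or by linear combinations of gadgets, is standard in counting complexity
and in the theory of graph algebras \cite{JVW}, \cite{LS}. Potts transfer
operators were used as the gates of a circuit in \cite{AAEL}, where the gates are
obtained approximately, by a density argument. Here we need exact identities,
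valid in all characteristics, and we prove them directly.

\section{Potts model hypersurfaces and their classes}

We fix here the notation, following \cite{AM} and \cite{Sokal}. Graphs are finite
and nonempty, and may have loops and multiple edges. Throughout the paper we write
\[
m=q-1,\qquad R=\Z\Big[q,\frac{1}{q(q-1)(q-2)}\Big].
\]
The units of $R$ are the elements $\pm q^im^j(m-1)^k$, and they generate $R$
additively.

\subsection{Weighted partition functions}

Give each edge $e$ of $G$ a {\em weight} $w_e=(s_e,d_e)$. For $A\subseteq E(G)$,
let $k(A)$ be the number of components of $(V(G),A)$, and set
\[
w(A)=\prod_{e\in A}(s_e-d_e)\prod_{e\notin A}d_e,\qquad
Z_G(w)=\sum_{A\subseteq E(G)}q^{k(A)}w(A).
\]
This is linear in each $w_e$. The weights $(1+t_e,1)$ give the multivariate Tutte
polynomial $Z_G(q,t)$. The weight $(1,1)$ deletes an edge and the weight $(1,0)$
contracts it.

When $q$ is a positive integer, the Fortuin--Kasteleyn identity
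(see \cite{Sokal}) expresses $Z_G(w)$ as a sum over all assignments of one of $q$
spins to each vertex. An edge contributes a factor $s_e$ if its ends have the same
spin, and a factor $d_e$ otherwise. An identity between polynomials with
coefficients in $R$ holds as soon as it holds for all integers $q\ge3$, so we may
check such identities with spins.

\subsection{Classes in the Grothendieck ring}

For a Noetherian ring $\Lambda$, let $K_0(\cV_\Lambda)$ be the Grothendieck ring of
separated schemes of finite type over $\Lambda$. All schemes below are of this
kind. We put $\bL=[\A^1]$ and $\bT=\bL-1$, and for a closed subscheme $Y$ of an
affine space we write $\{Y\}$ for the class of its complement.

Given $q\in\Lambda$, let $\cZ_{G,q}\subseteq\A_\Lambda^{\#E(G)}$ be the zero locus
of $Z_G(q,t)$. The class $\{\cZ_G\}\in K_0(\cV_\Z)$, in which $q$ is one of the
coordinates, is obtained by taking $\Lambda=\Z[q]$ and regarding schemes over
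$\Z[q]$ as schemes over $\Z$.

\begin{defn}
We denote by $\cP_\Lambda$ the set of all $\gamma\in K_0(\cV_\Lambda)$ such that,
for some $n\geq 0$, the class $\bL^n\gamma$ is an integer combination of classes
$\{\cZ_{G,q}\}$ of planar graphs.
\end{defn}

Appending a pendant edge multiplies $\{\cZ_{G,q}\}$ by $\bT$, and disjoint unions
of graphs give products of classes. Thus $\cP_\Lambda$ is a $\Z[\bL]$-submodule
closed under products. If $q$ is invertible it contains $1$, the class of the
one-vertex graph. The equality $\cP_\Lambda=K_0(\cV_\Lambda)$ says that planar
graphs generate $K_0(\cV_\Lambda)[\bL^{-1}]$ over $\Z[\bL^{\pm1}]$.

\subsection{The fibration condition}

A graph satisfies the {\em fibration condition} of \cite[\S2.10]{AM} if
$\{\cZ_{G,q}\}$ is independent of $q\neq0,1$ and, for such $q$,
$\{\cZ_G\}=(\bT-1)\{\cZ_{G,q}\}+\bT^{\#E(G)}$. The last term is the contribution
of $q=1$, where $Z_G=\prod_e(1+t_e)$. At $q=0$ the polynomial vanishes
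identically.

\section{Edge replacement for classes in the Grothendieck ring}

The deletion--contraction formula of \cite[Theorem 3.1]{AM} reads
\begin{equation}\label{delcon}
\{\cZ_{G,q}\}=\bL\,\{\cZ_{G/e,q}\cap\cZ_{G\smallsetminus e,q}\}-\{\cZ_{G/e,q}\}.
\end{equation}
We interpret it as saying that the weight of an edge ranges over a projective line
with one point removed. The following formalism lets us compute with such ranges
independently of the rest of the graph.

\subsection{Distributions}

Let $V$ be a free $\Lambda$-module of finite rank. A {\em family} in $V$ is a pair
$(X,f)$, where $X$ is a $\Lambda$-scheme and $f\in V\otimes\mathcal O(X)$. Its
pairing with a family $(Y,g)$ in the dual module is the class of the open
subscheme $\{g(f)\neq0\}$ of $X\times_\Lambda Y$.

\begin{defn}
The module $D(V)$ of {\em distributions} is the free $\Z[\bL]$-module on the
families in $V$, modulo the elements that pair to zero with every family in the
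dual of $V$.
\end{defn}

In $D(V)$ isomorphic families are equal, families are additive over
stratifications of $X$, and
\[
(X,uf)=(X,f)\ \text{ for }u\in\mathcal O(X)^\times,\qquad (X,0)=0,\qquad
(X\times\A^1,f)=\bL\,(X,f).
\]
A multilinear map $\mu:V_1\times\dots\times V_r\to V$ induces a
$\Z[\bL]$-multilinear map on distributions, sending the families $(X_i,f_i)$ to
$(\prod X_i,\mu(f_1,\dots,f_r))$. This is well defined, because all factors but
one can be absorbed into the test family. It is compatible with composition.

For $w\in V$ we write $\pt{w}=(\Spec\Lambda,w)$. If $W$ has basis $w_1,w_2$, we set
\[
\bP_W=(\A^1,\,yw_1+w_2)+\pt{w_1}.
\]
The pairing of $\bP_W$ with $(Y,g)$ is the class of the locus $\{g\neq0\}$ in
$\mathbb P(W)\times Y$, so $\bP_W$ does not depend on the basis. If $W\subseteq V$
we also write $\bP_W$ for its image in $D(V)$.

\begin{lem}\label{split}
Let $W,W',W''$ be free of rank two. Let $(\lambda_1,\lambda_2)$ and
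$(\lambda_1',\lambda_2')$ be coordinate systems on $W$ and $W'$, and let $p_1,p_2$
be a basis of $W''$. If
$\mu(w,w')=\lambda_1(w)\lambda'_1(w')p_1+\lambda_2(w)\lambda'_2(w')p_2$, then
\[
\mu(\bP_W,\bP_{W'})=\bT\,\bP_{W''}+\bL\pt{p_1}+\bL\pt{p_2}.
\]
\end{lem}

\proof
Identify the three modules with $\Lambda^2$, so that $\mu$ is coordinatewise
multiplication. Each uniform distribution is $\mathbf U+\pt{p_1}+\pt{p_2}$, with
$\mathbf U=(\mathbb G_m,(y,1))$. We have $\mu(\mathbf U,\mathbf U)=\bT\mathbf U$,
$\mu(\mathbf U,\pt{p_i})=\bT\pt{p_i}$, $\mu(\pt{p_i},\pt{p_i})=\pt{p_i}$ and
$\mu(\pt{p_1},\pt{p_2})=0$. Adding the nine terms gives the formula.
\endproof

In $D(\Lambda^2)$ we abbreviate $\bP=\bP_{\Lambda^2}$, $\pt y=\pt{(y,1)}$ and
$\pt\infty=\pt{(1,0)}$. The distribution of a {\em free edge} is
\[
\bE=(\A^1,(1+t,1))=\bP-\pt\infty .
\]
Suppose that each edge of a graph $G$ is labelled by an element of
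$D(\Lambda^2)$. The multilinear map $Z_G$ then gives an element of $D(\Lambda)$,
and $(X,f)\mapsto[\{f\ne0\}]$ turns it into an element of $K_0(\cV_\Lambda)$. We
call this the {\em class of the labelled graph}. If all labels are $\bE$, it is
$\{\cZ_{G,q}\}$.

\subsection{Two-terminal networks}

A {\em network} is a graph $H$ with two distinct marked vertices, the terminals.
Its effective weight $(s_H,d_H)$ is defined by
\[
d_H=\sum_{A\ \text{not joining them}}q^{k(A)-2}w(A),\qquad
s_H-d_H=\sum_{A\ \text{joining them}}q^{k(A)-1}w(A).
\]
For integer $q\geq 2$, $s_H$ and $d_H$ are the spin sums of $H$ with the terminal
spins fixed to be equal, respectively different. Hence replacing an edge of a
graph or network by $H$ has the same effect as giving that edge the weight
$(s_H,d_H)$. The effective weight is multilinear, so a labelled network has a
distribution in $D(\Lambda^2)$. We write $\xi_H$ for this distribution when all
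labels are $\bE$.

Parallel composition multiplies weights coordinatewise. Series composition is
given by
\begin{equation}\label{series}
(s,d)*(s',d')=(ss'+m\,dd',\ sd'+ds'+(m-1)dd'),
\end{equation}
which is coordinatewise multiplication in the coordinates $(s+md,\,s-d)$. We denote
the induced operations on distributions by $\parallel$ and $*$.

\begin{lem}\label{rules}
Parallel composition satisfies:
\begin{enumerate}
\item $\bP\parallel\bP=\bT\bP+\bL\pt0+\bL\pt\infty$.
\item $\bP\parallel\pt y=\bP$ if $y$ is a unit, and
$\bP\parallel\pt y=\bL\pt y$ if $y=0,\infty$.
\item $\pt y\parallel\pt{y'}=\pt{yy'}$ for $y,y'\in\Lambda$. Moreover
$\pt y\parallel\pt\infty=\pt\infty$ if $y$ is a unit or $\infty$, and
$\pt0\parallel\pt\infty=0$.
\end{enumerate}
If $q$ is invertible, series composition satisfies the same rules in the coordinate
$x=(y+m)/(y-1)$. The involution $y\leftrightarrow x$ exchanges $0$ with $-m$, and
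$1$ with $\infty$.
\end{lem}

\proof
Part (1) is Lemma \ref{split}, and (2) and (3) follow from the definitions. The
change of coordinates $(s,d)\mapsto(s+md,s-d)$ has determinant $-q$, so it
preserves $\bP$ when $q$ is invertible.
\endproof

We can now state the extension of \eqref{delcon}.

\begin{thm}\label{replace}
Let $\Lambda=\K$ be a field and $q\neq0$, and let $H$ be a series-parallel network.
Then Lemma \ref{rules} computes a finite expression
\[
\xi_H=a\,\bP+\sum_{y\in\K\cup\{\infty\}}b_y\pt y,\qquad a,b_y\in\Z[\bL].
\]
For any graph $G$ and any edge $e$, the graph $G'$ obtained by replacing $e$ with
$H$ satisfies
\begin{multline*}
\{\cZ_{G',q}\}=a\,\bL\,\{\cZ_{G/e,q}\cap\cZ_{G\smallsetminus e,q}\}
+b_\infty\{\cZ_{G/e,q}\}\\
+\sum_{y\in\K}b_y\,\{V(Z_{G\smallsetminus e}+(y-1)Z_{G/e})\},
\end{multline*}
where $V(f)$ is the zero locus of $f$ in $\A^{\#E(G)-1}$.
\end{thm}

\proof
The span of $\bP$ and the $\pt y$ contains $\bE$, and by Lemma \ref{rules} it is
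closed under both compositions. The class $\{\cZ_{G',q}\}$ is the pairing of
$\xi_H$ with the family of linear forms
$(s,d)\mapsto d\,Z_{G\smallsetminus e}+(s-d)Z_{G/e}$ on $\A^{\#E(G)-1}$. A nonzero
linear form is nonzero on an affine line in $\mathbb P^1$, so $\bP$ contributes
$\bL\{\cZ_{G/e,q}\cap\cZ_{G\smallsetminus e,q}\}$. The other terms are immediate.
\endproof

\begin{ex}{\rm
For a single edge, $\xi_H=\bP-\pt\infty$ and we recover \eqref{delcon}. Put
$\bB=\pt{-m}+\pt1$. The identities
\begin{equation}\label{double}
\bE\parallel\bE=\bT\bE+\bL\pt0,\qquad
\bE*\bE=(\bT-2)\bE+(\bT-1)\pt\infty+\bL\bB
\end{equation}
give the doubling and splitting formulas of \cite[Theorems 6.1 and 4.2]{AM}. The
first identity holds over any $\Lambda$, and the second whenever $q$ is invertible.}
\end{ex}

\section{Series-parallel graphs and polygon chains}

For a network $H$ we have $Z_H=q(s_H+md_H)$. Over a field with $q\neq0$, the class
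of $H$ is therefore $\phi(\xi_H)$, where
\[
\phi(\bP)=\bL,\qquad \phi(\pt{-m})=0,\qquad \phi(\pt y)=1\ \text{ for }y\neq-m .
\]

\subsection{Graphs with no $K_4$ minor}

\begin{cor}
If $G$ has no $K_4$ minor, then $\{\cZ_{G,q}\}$ is a polynomial in $\bL$ for every
$q$ in every field. This polynomial is the same for all integers $q\geq3$ and all
transcendental $q\in\C$.
\end{cor}

\proof
We may assume $q\ne0$. The class is then multiplicative over blocks. A loop has
class $\bT$, and every other block with an edge is a series-parallel network
\cite{Duffin}. So the first claim follows from Theorem \ref{replace}.

In the cases of the second claim, $\Q(q)$ has a valuation $v$ with
$0<v(m)<\infty$. Let $\Omega$ be the set of $y\neq0,-m$ with $v(y)\geq v(m)$. The
involution $y\leftrightarrow x$ preserves $\Omega$, and the product of two elements
of $\Omega\cup\{-m\}$ lies in $\Omega$. Hence only points of the five types
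$0,1,\infty,-m,\Omega$ occur in $\xi_H$. The rules of Lemma \ref{rules} and the
values of $\phi$ depend only on these types, and not on $q$.
\endproof

\subsection{Polygon chains}

Let $G(k_1,\dots,k_N)$ be a chain of polygons with $k_1,\dots,k_N\geq2$ sides, in
which consecutive polygons share one edge and the shared edges are distinct. These
are the graphs left open in \cite[\S6.5]{AM}.

\begin{prop}\label{chains}
Polygon chains satisfy the fibration condition. For $q\neq0,1$,
\[
\{\cZ_{G(k_1,\dots,k_N),q}\}=(\bT,1,1,1)\;\Pi\,\Sigma^{k_N-2}\cdots
\Pi\,\Sigma^{k_1-2}\;(1,0,0,0)^{t},
\]
where
\[
\Pi=\begin{pmatrix}\bT&0&0&2\\0&\bT&0&0\\ \bL&0&\bL&0\\0&0&0&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\bT-2&1&1&0\\ \bT-1&0&1&0\\0&0&-1&0\\ \bL&0&0&\bT\end{pmatrix}.
\]
\end{prop}

\proof
Work over $\Lambda=\Z[q,q^{-1},m^{-1}]$. The chain is built from one edge by adding,
for each polygon, $k_j-2$ edges in series and then one edge in parallel. By Lemma
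\ref{rules} and \eqref{double}, the operations $\bE\parallel(\cdot)$ and
$\bE*(\cdot)$ act on $\bE,\pt\infty,\pt0,\bB$ by the columns of $\Pi$ and $\Sigma$.
For instance, $\bE\parallel\bB=2\bE$ and $\bE*\pt0=\bP-\pt0=\bE+\pt\infty-\pt0$. The
condition $s+md\neq0$ assigns to these four distributions the classes $\bT,1,1,1$.
This proves the formula over $\Lambda$. Since $\Spec\Lambda$ has class $\bT-1$ over
$\Z$, the fibration condition follows.
\endproof

\section{Edges with constant weight}

By \eqref{double}, an edge of constant weight $0$ can be simulated by a linear
combination of graphs, at the cost of a factor $\bL$. We now do the same for all
units. In this section $\Lambda=R$.

\subsection{Realizable distributions}

A network is {\em planar} if adding an edge between its terminals gives a planar
graph.

\begin{defn}
A distribution $\xi\in D(R^2)$ is {\em realizable} if some $\bL^n\xi$ is a
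$\Z[\bL]$-linear combination of distributions of planar networks whose edges are
labelled by $\bE$ or $\pt\infty$.
\end{defn}

\begin{lem}\label{closure}
A planar network with realizable labels has a realizable distribution. A planar
graph with realizable labels has its class in $\cP_R$.
\end{lem}

\proof
Replacing an edge by a planar network preserves planarity. By multilinearity we
reduce to the labels $\bE$ and $\pt\infty$, which proves the first claim. For the
second, contracting the edges labelled $\pt\infty$ leaves a planar graph with free
edges.
\endproof

The distributions $\bE$, $\pt\infty$ and $\bP$ are realizable, and so is $\pt1$,
which comes from the network with no edges. By Lemma \ref{rules}, applied to
$\bP\parallel\bP$ and $\bP*\bP$, so are $\pt0$ and $\pt{-m}$. To get further
constants we use networks that are not series-parallel.

\subsection{Double fans}

A {\em double fan} consists of a path $v_0,\dots,v_k$, two more vertices $a,b$
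joined by an edge of weight $(0,1)$, and any number of edges from the $v_i$ to $a$
and to $b$. Its terminals are $b$ and $v_k$. Drawing $a$ above the path, $b$ below
it, and the edge $ab$ to the left of $v_0$ shows that it is a planar network.

Fix distinct spins at $a$ and $b$ and sum over the spins of $v_0,\dots,v_{k-1}$.
This gives a function of the spin of $v_k$. Let $\alpha$ and $\beta$ be its values
at the spins of $a$ and $b$, and let $\tau$ be the sum of all its values. We record
these as a vector $w=(\alpha,\tau,\beta)\in R^3$, and put
\[
u_\alpha=(1,1,0),\qquad u_\beta=(0,1,1),\qquad u_\tau=(1,q,1).
\]
The initial vector is $u_\tau$. Adding an edge of weight $(s,d)$ from the last
vertex to $a$, to $b$, or to a new last vertex acts respectively by
\begin{align*}
A(s,d)\,w&=d\,w+(s-d)\,\alpha(w)\,u_\alpha,\\
B(s,d)\,w&=d\,w+(s-d)\,\beta(w)\,u_\beta,\\
C(s,d)\,w&=(s-d)\,w+d\,\tau(w)\,u_\tau .
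\end{align*}
We write $A_y=A(y,1)$, and similarly $B_y$ and $C_y$. Summing over the spin of $a$
shows that the effective weight of the double fan is
\[
\rho(w)=(m\beta,\ \tau-\beta).
\]

Call $\zeta\in D(R^3)$ {\em reachable} if some $\bL^n\zeta$ is a $\Z[\bL]$-linear
combination of distributions obtained from $\pt{u_\tau}$ by applying $A,B,C$ with
realizable labels. By Lemma \ref{closure}, $\rho(\zeta)$ is then realizable.

\begin{lem}\label{joinmeet}
Let $\ell$ be one of $\alpha,\beta,\tau$, and let $\Phi_\ell$ be the corresponding
operation $A$, $B$ or $C$ with label $\bP$.
\begin{enumerate}
\item If $w,u_\ell$ are linearly independent and $\ell(w)$ is a unit, then
$\Phi_\ell\pt w=\bP_{Rw+Ru_\ell}$.
\item Let $W\subset R^3$ have a basis $p,p_1$ with $\ell(p)=0$ and $\ell(p_1)=1$.
Let $\psi:R^3\to W'$ be a linear map such that $\psi(p),\psi(u_\ell)$ is a basis of
$W'$. Then
\[
\psi(\Phi_\ell\bP_W)=\bT\,\bP_{W'}+\bL\pt{\psi(p)}+\bL\pt{\psi(u_\ell)}.
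\]
\end{enumerate}
\end{lem}

\proof
Each operation has the form $w\mapsto\lambda w+\mu\,\ell(w)u_\ell$, where
$(\lambda,\mu)$ is a coordinate system on the weights. This gives (1). For (2),
write $\psi(p_1)=c_1\psi(p)+c_2\psi(u_\ell)$. The vector $x_0p+x_1p_1$ is sent to
\[
\lambda\,(x_0+c_1x_1)\,\psi(p)+(\mu+c_2\lambda)\,x_1\,\psi(u_\ell),
\]
and Lemma \ref{split} applies.
\endproof

\begin{prop}\label{inverse}
The distribution $\pt{1-m}$ is realizable.
\end{prop}

\proof
The points $A_0u_\tau=(0,m,1)$ and $B_0u_\tau=(1,m,0)$ are reachable. Since $m-1$
is a unit, Lemma \ref{joinmeet}(1) shows that $\bP_{\ker\alpha}$ and
$\bP_{\ker\beta}$ are reachable.

The operator $C_0C_0A_{-m}C_{-m}$ multiplies $z=(0,0,1)$ by $-q$. Modulo $z$, its
four factors act on $(\alpha,\tau)=(0,1)$ by
\[
(0,1)\mapsto(1,0)\mapsto-(m,q)\mapsto-(1,mq)\mapsto-(mq-1,\,m^2q).
\]
So it maps $\ker\alpha$ isomorphically onto $W=Rp+Rz$, where $p=(mq-1,m^2q,0)$.
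Hence $\bP_W$ is reachable.

We apply Lemma \ref{joinmeet}(2) to $W$, with $\ell=\beta$ and
$\psi=B_0C_{-m}:R^3\to\ker\beta$. We have $C_{-m}p=q(1-m,0,m^2)$ and
$C_{-m}u_\beta=(1,0,-m)$, so that
\[
\psi(p)=-q\,p',\quad\text{where }p'=(m-1,m^2,0),\qquad \psi(u_\beta)=(1,m,0).
\]
These form a basis of $\ker\beta$, since $(m-1)m-m^2=-m$ is a unit. Thus
$\bT\,\bP_{\ker\beta}+\bL\pt{p'}+\bL\pt{(1,m,0)}$ is reachable. The first and last
terms are reachable, and therefore so is $\pt{p'}$.

Since $\tau(p')=m^2$ is a unit, Lemma \ref{joinmeet}(1) shows that
$\bP_{Rp'+Ru_\tau}$ is reachable. The module $Rp'+Ru_\tau$ has the basis
$p'',u_\tau$, where
\[
p''=p'-(m-1)u_\tau=(0,1,1-m).
\]
We apply Lemma \ref{joinmeet}(2) to it, with $\ell=\alpha$ and $\psi=\rho$. The
vectors $\rho(p'')=m(1-m,1)$ and $\rho(u_\alpha)=(0,1)$ form a basis of $R^2$. Hence
$\bT\bP+\bL\pt{1-m}+\bL\pt0$ is realizable, and the claim follows.
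\endproof

\begin{thm}\label{constants}
The distribution $\pt y$ is realizable for every $y\in R^\times\cup\{0,\infty\}$.
\end{thm}

\proof
Let $S$ be the set of $y\in R$ with $\pt y$ realizable. It contains $0,1,-m,1-m$
and is closed under products. By \eqref{series}, for $y,y'\in S$ it also contains
\[
y*y'=\frac{yy'+m}{y+y'+m-1}
\]
whenever the denominator is a unit. Now $0*(1-m)^2=1/(m-1)$, so $S$ contains $-1$,
$m$ and $(m-1)^{\pm1}$. Next,
\begin{gather*}
(1-m)*\frac{m^2}{m-1}=-\frac{(m-1)^2}{m},\qquad
(1-m)*\frac{-m^2}{m-1}=-\frac{(m-1)q}{m},\\
0*\big(m(m-1)\big)=\frac{m}{(m-1)q}.
\end{gather*}
These show in turn that $m^{-1}$, $q$ and $q^{-1}$ lie in $S$. Hence
$R^\times\subseteq S$.
\endproof

\section{Universality for planar graphs}

Call a weight {\em admissible} if it is a unit multiple of $(1,0)$, or of $(y,1)$
with $y\in R^\times\cup\{0\}$. By Theorem \ref{constants}, admissible weights have
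realizable distributions. We show that they suffice to produce any multi-affine
polynomial, that is, any polynomial of degree at most one in each variable.

\subsection{Transfer operators}

For an integer $q\geq3$, consider the $\Q$-vector space with basis the spin
configurations $(\sigma_0,\dots,\sigma_n)$. Let $\delta_i$ be the projection onto the
configurations with $\sigma_{i-1}=\sigma_i$. Let $J_i$ be the operator that replaces
$\sigma_i$ by the sum of its $q$ possible values. We compute with all $q\geq3$ at
once, and an element of $R$ acts through its value at $q$.

A word in the operators
\[
d+(s-d)\delta_i\qquad\text{and}\qquad (s-d)+d\,J_i
\]
describes a weighted planar graph. One starts with a row of $n+1$ vertices. An
operator of the first kind joins the vertices $i-1$ and $i$ of the current row by an
edge of weight $(s,d)$. An operator of the second kind places a new $i$-th vertex
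above the old one, and joins the two by an edge of weight $(s,d)$. The partition
function is obtained by applying the word to the sum of all configurations and adding
up the coefficients of the result.

Let $\Gamma$ be the group generated by the operators $1+(y-1)\delta_i$, with
$y\in R^\times$, and $J_i-1$. Since $J_i^2=qJ_i$, we have
$(J_i-1)^{-1}=m^{-1}(J_i-m)$, which has the weight $m^{-1}(1-m,1)$. So every element
of $\Gamma$ is given by a word with admissible weights, the same word for all $q$.

\begin{lem}\label{gates}
Fix $1\leq i\leq n-1$. Put $l=\delta_i$, $r=\delta_{i+1}$, $J=J_i$, and
\[
p_l=l(1-r),\qquad p_r=(1-l)r,\qquad p_o=(1-l)(1-r).
\]
Then $\Gamma$ contains the following operators:
\begin{enumerate}
\item $1+c\,p_lJp_r$ and $1+c\,p_rJp_l$, for every $c\in R$.
\item $\Delta_i=1+(q-1)p_l+(q^{-1}-1)U'U$, where $U=p_lJp_o$ and
$U'=(q-2)^{-1}p_oJp_l$.
\end{enumerate}
\end{lem}

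\proof
We use the relations $lJl=l$, $JlJ=J$ and $J^2=qJ$. Put
\[
X=lJ(1-l),\qquad Y=m^{-1}(1-l)J(1-l),\qquad \kappa=(m-1)/m .
\]
Then $Y^2=Y$, $XY=X$, $YX=X^2=0$, $l(J-1)=X$ and $JX=X+mY$. It follows that
\[
\pi:=(J-1)^{-1}\,l\,(J-1)=Y-\kappa X .
\]
Conjugation by $1+(y-1)l$ fixes $Y$ and multiplies $X$ by $y$. For $y=q$ it takes
$\pi$ to $\pi'=Y-q\kappa X$, and we have $\pi'\pi=\pi'$. Hence $\Gamma$ contains
\[
\big(1+(q^{-1}-1)\pi'\big)\big(1+(q-1)\pi\big)=1+m(\pi-\pi')=1+m(m-1)X .
\]

Let $\mathcal N$ be the set of operators $Q=lQ(1-l)$ with $1+Q\in\Gamma$. The product
of two such operators is zero, so $\mathcal N$ is an additive group. Conjugation by
$1+(y-1)l$ shows that it is stable under $R^\times$, so it is an $R$-module. It
therefore contains $X$. Since $lrJp_r=0$, we have
\[
X=lrJp_o+p_lJp_o+p_lJp_r .
\]
Conjugation by $(1+(y-1)l)(1+(y-1)r)^{-1}$ preserves $\mathcal N$, and it multiplies
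these three terms by $1$, $y$ and $y^2$. The Vandermonde determinant of $y=1,m,q$ is
$m(m-1)$, a unit. So each of the three terms lies in $\mathcal N$.

The generators of $\Gamma$ are symmetric matrices, so $\Gamma$ is closed under
transposition. This proves (1), and it also shows that $1+cU$ and $1+cU'$ lie in
$\Gamma$ for all $c\in R$.

There are $q-2$ spins different from two given distinct spins, so $UU'=p_l$. Also
$U^2=U'^2=0$. Thus $p_l,U,U',U'U$ multiply like the $2\times2$ matrix units
$E_{11},E_{12},E_{21},E_{22}$. Part (2) follows because ${\rm diag}(q,q^{-1})$ is a
product of elementary matrices over $R$.
\endproof

\subsection{Multi-affine polynomials}

\begin{prop}\label{multiaffine}
Let $F\in R[y_1,\dots,y_h]$ be multi-affine. There is a planar graph, with $h$ edges
of weights $(y_1,1),\dots,(y_h,1)$ and all other weights admissible, whose partition
function is $qm\,F$. In particular, $\{V(F)\}\in\cP_R$.
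\end{prop}

\proof
Adding and subtracting $1$, we can write
\[
F=\sum_{k=1}^Nc_k\prod_{\nu\in S_k}y_\nu,\qquad N\geq2,\quad c_N=1,
\]
with $c_k\in R$ and $S_k\subseteq\{1,\dots,h\}$. Take $n=N+2$. For $1\leq k\leq N$ and
$j\in\{N+1,N+2\}$, let $|k,j\rangle$ be the sum, over all ordered pairs of distinct
spins $(a,b)$, of the configuration with $\sigma_i=b$ for $k\leq i<j$ and $\sigma_i=a$
otherwise. These configurations have {\em walls}, that is, indices $i$ with
$\sigma_{i-1}\neq\sigma_i$, exactly at $k$ and $j$. We view the span of the
$|k,j\rangle$ as $R^N\otimes R^2$, and call the span of $|k,N+1\rangle$ and
$|k,N+2\rangle$ the $k$-th block. All the elements of $\Gamma$ used below preserve
this span.

The operator $p_lJp_r$ moves a wall from $i$ to $i+1$ if there is a wall at $i$ and
none at $i+1$, and it gives zero otherwise. The operator $p_rJp_l$ makes the opposite
move. We apply Lemma \ref{gates}(1) for $i\leq N-1$ and for $i=N+1$. The elementary
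matrices with an entry adjacent to the diagonal generate all elementary matrices. So
$\Gamma$ contains operators acting as $g\otimes1$ and as $1\otimes g'$, for any
products $g,g'$ of elementary matrices over $R$.

Now take $i=N$. The only basis vector not killed by $p_o$ is $|N,N+1\rangle$. There
$\sigma_{N-1}=\sigma_{N+1}$, so $p_lJ$ kills it. Thus $U$ vanishes on
$R^N\otimes R^2$. It follows that $\Delta_N$ acts as the identity on the $N$-th block,
and as ${\rm diag}(q,1)$ on every other block.

The commutator of $\Delta_N$ with $1\otimes(1+cE_{12})$ is then the identity on the
$N$-th block and $1+(q-1)cE_{12}$ on the others. Multiplying by
$1\otimes(1-(q-1)cE_{12})$, and using that $q-1$ is a unit, we obtain an arbitrary
matrix $1+c'E_{12}$ on the $N$-th block and the identity elsewhere. The same argument
applies to $E_{21}$, with the unit $q^{-1}-1$. Signed transpositions are products of
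elementary matrices, and conjugating by them moves the $N$-th block to any other. So
for each $\nu$ there is $\omega_\nu\in\Gamma$ that acts as
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the blocks $k$ with
$\nu\in S_k$, and as the identity on the others.

The operator $1+(y_\nu-1)\delta_{N+1}$ is an edge of weight $(y_\nu,1)$. It fixes
$|k,N+1\rangle$ and multiplies $|k,N+2\rangle$ by $y_\nu$. Therefore
\[
\Theta_\nu=\omega_\nu^{-1}\big(1+(y_\nu-1)\delta_{N+1}\big)\,\omega_\nu
\]
multiplies $|k,N+1\rangle$ by $y_\nu$ if $\nu\in S_k$, and fixes it otherwise.

We can now write down the word. Applied to the sum of all configurations,
$(1-\delta_N)J_N\delta_1\cdots\delta_n$ has admissible weights and gives
$|N,N+1\rangle$. An element of $\Gamma$ acting as $g\otimes1$ takes this to
$\sum_kc_k|k,N+1\rangle$. We then apply $\Theta_1,\dots,\Theta_h$. The coefficients of
each $|k,N+1\rangle$ add up to $qm$, so the partition function is $qm\,F$. The word
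does not depend on $q$, so this is an identity in $R[y_1,\dots,y_h]$.

Finally, label the $h$ variable edges by $\bE$ and each other edge by the distribution
of its weight. The class of this labelled graph is $\{V(F)\}$, and it lies in $\cP_R$
by Theorem \ref{constants} and Lemma \ref{closure}.
\endproof

\subsection{Generation of the Grothendieck ring}

We come to the main result.

\begin{thm}\label{main}
For every scheme $X$ of finite type over $R=\Z[q,\frac1{q(q-1)(q-2)}]$ there are an
integer $n\geq0$, planar graphs $G_i$ and integers $a_i$ such that
\[
\bL^n\,[X]=\sum_ia_i\,\{\cZ_{G_i,q}\}\qquad\text{in }K_0(\cV_R).
\]
\end{thm}

\proof
By additivity we may assume that $X$ is affine. Replace each power of a variable by a
product of distinct copies of it, and add equations identifying the copies. This
presents $X$ as the zero locus in some $\A^h$ of multi-affine polynomials
$f_1,\dots,f_k$, with $k\geq1$. The polynomial $F=1+\sum_jz_jf_j$ on $\A^{h+k}$ is
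multi-affine. It has no zeros over $X$. Over the locus where $f_j$ is the first
nonzero equation, $F=0$ determines $z_j$. Thus $[V(F)]=\bL^{k-1}(\bL^h-[X])$, that is,
\[
\bL^{k-1}[X]=\{V(F)\}-\bL^{h+k}+\bL^{h+k-1}.
\]
The right-hand side lies in $\cP_R$ by Proposition \ref{multiaffine}.
\endproof

\subsection{Fixed $q$ and the Ising model}

The values $q=0,1$ are clearly exceptional. The value $q=2$ is exceptional too,
because of a symmetry of the Ising model.

\begin{prop}\label{parity}
Let $\F$ be a finite field of odd order and $G$ any graph. The number of
$t\in\F^{E(G)}$ with $Z_G(2,t)\neq0$ is odd if and only if $G$ is bipartite and has no
bridges.
\end{prop}

\proof
Put $y_e=1+t_e$. The cycle space $H_1(G,\Z/2)$ acts on $\F^{E(G)}$: an element $C$
changes the sign of $y_e$ for $e\in C$. In any spin configuration, an even number of
edges of $C$ join different spins. So $C$ multiplies $Z_G$ by $(-1)^{\#C}$, and the
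action preserves the set $\{Z_G\neq0\}$. Since the group is a $2$-group, this set has
the same parity as its set of fixed points.

A point is fixed when $y_e=0$ for all edges that are not bridges. At such a point
$Z_G=0$ if $G$ is not bipartite. Otherwise $Z_G=2^{b_0(G)}\prod_{\rm bridges}(1+y_e)$,
and there are $(\#\F-1)^b$ fixed points with $Z_G\ne0$, where $b$ is the number of
bridges.
\endproof

Since $\cZ_{G,q}$ is defined over the field generated by $q$, this is the field over
which to state the result for fixed $q$.

\begin{thm}\label{fixedq}
Let $\K$ be a field generated over its prime field by an element $q$. The following
are equivalent:
\begin{enumerate}
\item The classes $\{\cZ_{G,q}\}$ of planar graphs generate $K_0(\cV_\K)[\bL^{-1}]$
over $\Z[\bL^{\pm1}]$.
\item The classes $\{\cZ_{G,q}\}$ of all graphs generate it.
\item $q\neq0,1,2$.
\end{enumerate}
\end{thm}

\proof
Assume (3). Then $\K$ is the fraction field of the image of $R$. Clearing denominators
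in its equations shows that every affine $\K$-scheme is the base change of an
$R$-scheme. So (1) follows from Theorem \ref{main}, and (1) clearly implies (2).

Suppose now that $q\in\{0,1,2\}$, so that $\K$ is a prime field. Let $X$ be the
spectrum of a cyclic cubic extension of $\K$. Statement (2) would give an identity
$\bL^n[X]=\sum a_i\{\cZ_{G_i,q}\}$. If $\K$ is finite, we count points over its finite
extensions $\F$. If $\K=\Q$, we spread the identity out and count points over
$\F=\F_p$ for large $p$. In both cases $X$ has no points over infinitely many of these
fields, and three points over infinitely many others.

For $q=0$ or $1$, the count of the right-hand side is a polynomial in $\#\F$, which is
impossible. In the remaining case $q=2$ and $\#\F$ is odd. Then the parity of the
right-hand side is independent of $\F$ by Proposition \ref{parity}, which is again
impossible.
\endproof

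\begin{rem}{\rm
It is necessary to invert $\bL$, as it is for graph hypersurfaces \cite{AM2}. Indeed,
for invertible $q$, formula \eqref{delcon} gives $\{\cZ_{G,q}\}\equiv(-1)^{\#E(G)}$
modulo $\bL$. For $\K=\Q$, any $\Z[\bL]$-linear combination of these classes therefore
has a point count over $\F_p$ congruent modulo $p$ to a fixed integer, for all large
$p$. This fails for a cyclic cubic field.

We do not know whether the Ising classes generate the ring after $2$ is inverted as
well.}
\end{rem}

\subsection{Variable $q$}

When $q$ is one of the coordinates, no exception remains.

\begin{thm}\label{freeq}
For every scheme $X$ of finite type over $\Z$, some $\bL^n[X]$ is an integer
combination of classes $\{\cZ_G\}$ of planar graphs in $K_0(\cV_\Z)$.
\end{thm}

\proof
Work first over $\Z[q]$. Label all the edges of the complete graphs $K_1,K_2,K_3$ by
$\pt0$. Their classes $\epsilon_1,\epsilon_2,\epsilon_3$ are those of the open sets
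\[
\{q\neq0\},\qquad\{q(q-1)\neq0\},\qquad\{q(q-1)(q-2)\neq0\}=\Spec R .
\]
By the first identity in \eqref{double}, they lie in $\cP_{\Z[q]}$. The identity of
Theorem \ref{main}, read over $\Z[q]$, becomes
$\bL^n[X]=\epsilon_3\sum a_i\{\cZ_{G_i,q}\}$. So $\cP_{\Z[q]}$ contains the class of
every $R$-scheme.

Passing to $\Z$, the theorem holds for every $X$ that has a regular function $f$ with
$f(f-1)(f-2)$ invertible. Every integral scheme other than $\Spec\F_2$ and $\Spec\F_3$
has a nonempty open subset with such a function. By Noetherian induction, only these
two points remain. The classes $\epsilon_1-\epsilon_2$ and $\epsilon_2-\epsilon_3$ give
the theorem for $\Spec\Z$ and $\Spec\Z[\frac12]$, and $f=3$ gives it for
$\Spec\Z[\frac16]$. The successive differences of these three classes are
$[\Spec\F_2]$ and $[\Spec\F_3]$.
\endproof

\section{Topological complexity of virtual phase transitions}

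In \cite{AM} the real points of $\cZ_{G,q}$ are called virtual phase transitions, and
their complexity is measured by the Euler characteristic with compact support
$\chi_c$. This is a ring homomorphism $K_0(\cV_\R)\to\Z$ with $\chi_c(\bL)=-1$. Since
$\bL$ goes to a unit, the power of $\bL$ in Theorem \ref{main} contributes only a sign.

\begin{cor}\label{euler}
Let $X$ be a scheme of finite type over $\Z[q]$, with fibers $X_q$. There are planar
graphs $G_i$ and integers $a_i$ such that
\[
\chi_c(X_q(\R))=\sum_ia_i\,\chi_c(\cZ_{G_i,q}(\R))\qquad\text{for all real }q\neq0,1,2 .
\]
The analogous statement holds for the Euler characteristic of the complex points, for
all complex $q\neq0,1,2$.
\end{cor}

\proof
Specialize Theorem \ref{main} at $q$ and take Euler characteristics. Passing from the
complements to the hypersurfaces changes signs and adds a constant. The constant is
accounted for by the graph with one edge, whose hypersurface is a point.
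\endproof

In particular, the fibration condition cannot be repaired by excluding finitely many
further values of $q$ for all graphs at once. Every algebraic value would have to be
excluded.

\begin{cor}
For every algebraic number $q_0\neq0,1$ there is a planar graph $G$ such that
$q\mapsto\chi(\cZ_{G,q}(\C))$ is not locally constant at $q_0$. If $q_0$ is real, there
is also a planar graph $G$ such that $q\mapsto\chi_c(\cZ_{G,q}(\R))$ is not locally
constant at $q_0$.
\end{cor}

\proof
For $q_0\neq2$, apply Corollary \ref{euler} to the zero locus of the minimal polynomial
of $q_0$. The left-hand side is $1$ at $q_0$ and $0$ nearby, so one of the terms on the
right is not locally constant. For $q_0=2$, argue in the same way with the class
$\epsilon_3\in\cP_{\Z[q]}$.
\endproof

For polygon chains, by contrast, $\chi_c$ is independent of $q\neq0,1$, and Proposition
\ref{chains} computes it.

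\begin{ex}{\rm
Let $G_N$ be a chain of $N$ triangles, which has $2N+1$ edges. For real $q\ne0,1$ we
have $\chi_c(\cZ_{G_N,q}(\R))=-1-u_N$, where, setting $\bT=-2$ in Proposition
\ref{chains},
\[
u_N=(-2,1,1)\begin{pmatrix}6&-2&-2\\6&0&-2\\4&-1&0\end{pmatrix}^{N}
\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Thus $u_1=-2$, $u_2=14$ and $u_3=88$. The characteristic polynomial
$\lambda^3-6\lambda^2+18\lambda-16$ has a single real root $\lambda_0$, which lies
between $1$ and $2$. It is therefore irreducible over $\Q$, and all three roots
contribute to the nonzero integer sequence $u_N$. Hence
\[
\limsup_{N\to\infty}\,\big|\chi_c(\cZ_{G_N,q}(\R))\big|^{1/N}
=4/\sqrt{\lambda_0}\approx3.41 .
\]
So the exponential growth found in \cite{AM} for linked polygons also occurs for
triangles glued along edges.}
\end{ex}

\end{document}
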